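# Light-Front Holography with Confined Currents of Arbitrary Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light-front holography identifies the AdS coordinate $z$ with a transverse impact variable $\zeta$ by matching two form factors, both computed with currents that do not feel confinement. We construct the exact mapping for confined twist-two currents of every spin and for a general nondecreasing dilaton. A single kernel, independent of the spin and of the hadronic state, gives all of these form factors as moments in the momentum fraction $x$. The kernel is unique and solves a wave equation in the variables $x$ and $z^2/x$. For a large class of dilatons, which includes the soft wall, we prove that it is a probability density. The relation $\zeta=z$ then holds on the wave front, with an explicit weight, and the remaining probability lies at $\zeta<z$. This yields wavefunctions which reproduce all elastic and transition form factors of the tower. With the standard normalization of the currents, no such wavefunctions exist in the hard-wall model, or for a dilaton which starts as $z^p$ with $p>4$.

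## Introduction

A basic goal of hadron physics is to describe a bound state by one set of quark and gluon wavefunctions from which all current matrix elements follow. The AdS/CFT correspondence [1], with a hard [2] or soft [3] infrared wall, gives these matrix elements in a different form, as integrals over the fifth coordinate $z$. It is not evident that such integrals are overlaps of parton wavefunctions, since parton densities must be positive.

Brodsky and de Téramond found such a representation for the electromagnetic [4] and gravitational [5] form factors. As reviewed in [6], both lead to the identification $z=\zeta$, which turns the AdS wave equation into a light-front Schrödinger equation. In this matching the hadron is confined, but the currents propagate in undeformed AdS space. The form factors therefore have no meson poles, and the charge radius is infinite [7].

For the quadratic dilaton, an integral representation of the confined vector current [8] leads to an effective wavefunction [7, 9] and to generalized parton distributions [10]. One form factor does not fix the dependence on $x$, and later constructions contain an adjustable function of $x$ [11, 12]. The gravitational form factor can then be computed from the chosen distribution [13]. In another approach, the moments of the distributions are obtained from spin-$j$ exchange in AdS space, with anomalous dimensions and skewness [14, 15]. For free fields, a mapping of the whole higher-spin tower is known from bilocal holography [16]. To our knowledge, none of these works determines which confining backgrounds give positive parton densities for all states.

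In this paper we study that question for the higher-spin currents of Ref. [3]. The dilaton factor is written $e^{-\chi(u)}$, with $u=z^2$, and we set $\gamma(u)=u\chi'(u)$. Our results are the following.

(1) For every nondecreasing dilaton with the mild regularity (4), and for the hard wall, there is a unique kernel $\mathcal G$ such that the confined bulk-to-boundary propagators are
$$V_j(Q,z)=j\int_0^1dx\,x^{j-1}\,\mathcal G(x,z,Q),\qquad j=1,2,3,\dots$$

(2) If $\gamma$ is nondecreasing and concave in $u$, then $\mathcal G$ is the Fourier transform of a probability distribution in impact space, supported in $\zeta\le z$. This covers $\chi=(\kappa z)^p$ for $0<p\le2$, and all sums of such terms.

(3) For these dilatons an explicit isometry takes AdS modes to light-front wavefunctions. It reproduces the elastic and transition form factors of a struck parton for all $j$ and $Q$. The mapping of Ref. [6] is the case $\chi=0$.

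(4) With the flat momentum distribution of Ref. [6], no such wavefunctions exist for the hard wall, or when $\chi\sim cz^p$ at small $z$ with $c>0$ and $p>4$.

(5) For the dilatons in (2), another momentum distribution $q(x)$, common to all states, is allowed if and only if it is nonincreasing.

For the powers $2<p\le4$ we prove positivity only for $x\ge1-2/p$. All statements concern the holographic model at zero skewness and without anomalous dimensions.

## Light-Front Holography and Twist-Two Currents

Consider a struck parton with momentum fraction $x$. Let the spectators have fractions $x_i$ and positions $\mathbf b_{\perp i}$ relative to it, and put $\mathbf b=\sum_ix_i\mathbf b_{\perp i}$. The form factor of its spin-$j$ twist-two current is [17]
$$F_j(Q^2)=\sum_n\prod_{i=1}^{n-1}\int dx_i\,d^2\mathbf b_{\perp i}\;x^{j-1}e^{i\mathbf Q\cdot\mathbf b}\,|\psi_n|^2=\int x^{j-1}e^{i\mathbf Q\cdot\mathbf b}\,q(dx,d^2\mathbf b),\tag{1}$$
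where $q$ is a positive measure. The invariant impact variable is $\zeta^2=x\mathbf b^2/(1-x)$. For two partons it equals $x(1-x)\mathbf b_\perp^2$.

The corresponding AdS expression, which we take as the definition of the model, is
$$F_j(Q^2)=c_j\int dz\,|\phi(z)|^2\,V_j(Q,z),\qquad\int dz\,|\phi|^2=1.\tag{2}$$
Here $\phi$ is a mode of the light-front Schrödinger equation, whose potential will play no role. For a transition, $|\phi|^2$ is replaced by $\phi_f^*\phi_i$. The propagator obeys [3]
$$\partial_u\big(u^{1-j}e^{-\chi}\,\partial_uV_j\big)=\frac{Q^2}{4}\,u^{-j}e^{-\chi}\,V_j,\qquad V_j(Q,0)=1,\tag{3}$$
and has finite action at large $z$. In the hard-wall model $\chi=0$ for $z<z_0$, and $\partial_zV_j=0$ at $z_0$. Otherwise we assume that $\chi\in C^3(0,\infty)$ is nondecreasing, that $\chi(0)=0$, and that for some $0<\delta\le1$
$$u^k\chi^{(k)}(u)=O(u^\delta)\quad\text{as }u\to0,\qquad k=1,2,3.\tag{4}$$

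The condition at large $z$ has a simple equivalent form. Let $Q>0$. The weight $z^{1-2j}e^{-\chi}$ is decreasing. Hence, once a solution has $V\partial_zV>0$, this remains true and $\partial_z^2|V|\ge Q^2|V|$. Such a solution grows exponentially and has infinite action. A nonzero solution vanishing at $z=0$ is of this type. Thus a solution of (3) without exponential growth is unique, obeys $|V|\le1$ and has finite action. It is $V_j$.

The constants $c_j$ are the moments of the momentum distribution of the struck parton. The wavefunction of Ref. [6] has a flat distribution, so that $c_j=1/j$, and the pion form factors there are $F=F_1$ and $A=2F_2$. We use $c_j=1/j$ unless stated otherwise. For $\chi=0$ one has
$$V_j=\frac{2}{\Gamma(j)}\Big(\frac{Qz}{2}\Big)^jK_j(Qz)=j\int_0^1dx\,x^{j-1}J_0\Big(Qz\sqrt{\frac{1-x}{x}}\Big).\tag{5}$$
The cases $j=1,2$ are the two identities on which the original mapping rests.

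We say that the model has a *parton interpretation* if, for every normalized $\phi$, Eq. (2) has the form (1) for all $j$ and $Q$, with some positive measure $q_\phi$. This is necessary if wavefunctions are to reproduce all elastic and transition form factors of a complete set of radial modes, since the overlap formula then extends to superpositions.

## Holographic Mapping of Confined Currents

The spin can be removed from (3) by passing to the variables
$$y=1-x,\qquad v=\frac{z^2}{x}.$$
We define
$$\mathcal L=\partial_y\partial_v+a\,\partial_v,\qquad a(y,v)=\frac{\gamma(xv)}{x}=\partial_x\,\chi(xv)\ge0.\tag{6}$$

We first construct the Riemann function [18] of $\mathcal L+Q^2/4$. Let $P'=(y',v')$ and $P=(y,v)$, with $0\le y'\le y<1$ and $0\le v'\le v$. Denote by $[P',P]$ the rectangle with these corners, and set
$$G_0(P',P)=\exp\Big(-\int_{y'}^ya(y'',v')\,dy''\Big),$$
$$G(P',P)=G_0(P',P)-\frac{Q^2}{4}\int_{[P',P]}dP''\,G(P',P'')\,G_0(P'',P).\tag{7}$$
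Since $0<G_0\le1$, the $n$-th iterate of (7) is bounded by $[Q^2(y-y')(v-v')/4]^n/n!^2$, and the series converges for all $Q$. Its sum obeys $(\mathcal L+Q^2/4)G=0$ and equals $G_0$ on the edges $y=y'$ and $v=v'$. The same iteration shows that the solution of $(\mathcal L+Q^2/4)f=h$ which vanishes on these two edges is
$$f(P)=\int_{[P',P]}dP''\,h(P'')\,G(P'',P).\tag{8}$$

The holographic kernel is $\mathcal G(x,z,Q)=G(O,P)$, with $O=(0,0)$. It equals one on both edges, because $a(y,0)=0$. Explicitly,
$$\mathcal G=\sum_{n=0}^\infty\frac{1}{n!^2}\Big(-\frac{Q^2yv}{4}\Big)^nM_n(x,z),\qquad M_n=\Big\langle\exp\Big(-\sum_{k=1}^n\big[\chi(x_kv_k)-\chi(x_{k+1}v_k)\big]\Big)\Big\rangle.\tag{9}$$
The average is over independent ordered uniform samples $1>x_1>\dots>x_n>x$ and $0<v_1<\dots<v_n<v$, with $x_{n+1}=x$. Thus $M_0=1$ and $0\le M_n\le1$. The kernel depends on the dilaton only up to the depth $z/\sqrt x$.

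The series does not control the limit $x\to0$, so we use an energy estimate. Write $G=G(O,P)$ and $G_v=\partial_vG$. The wave equation gives
$$\partial_y\big(G_v^2\big)+\frac{Q^2}{4}\,\partial_v\big(G^2\big)=-2a\,G_v^2\le0.$$
Integrating over $[O,P]$ and using the edge values, we find $\int_0^vG_v^2\,dv'\le Q^2y/4$. By the Schwarz inequality,
$$|G-1|\le\int_0^v|G_v|\,dv'\le\frac Q2\sqrt{yv}=\frac{Qz}{2}\sqrt{\frac{1-x}{x}}.\tag{10}$$

We now take moments in $x$ at fixed $u$:
$$\tilde V(u)=j\int_0^1dx\,x^{j-1}G(1-x,u/x)=j\,u^j\int_u^\infty dv\,v^{-j-1}G(1-u/v,v).$$
By (10) the integral converges for $j\ge1$, and $\tilde V=1+O(Qz)$ for all $z$. The same bound justifies Fubini's theorem for the derivative. Thus $\tilde V$ is absolutely continuous, and for almost all $u$
$$u^{1-j}e^{-\chi}\,\tilde V'(u)=j\int_0^\infty dv\,v^{-j}f(u,v),\qquad f=e^{-\chi(u)}\,G_v(1-u/v,v)\,\theta(v-u).$$
The function $f$ is continuous at $u=v$, because $G_v=0$ at $y=0$. The wave equation can be written as $\partial_x(e^{-\chi(xv)}G_v)=(Q^2/4)e^{-\chi(xv)}G$. Therefore
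$$\partial_uf=\frac{Q^2}{4v}\,e^{-\chi(u)}\,G\;\theta(v-u).$$
Integrating between $u_1$ and $u_2$, with absolute convergence again ensured by (10), we obtain
$$\Big[u^{1-j}e^{-\chi}\tilde V'\Big]_{u_1}^{u_2}=\frac{Q^2}{4}\int_{u_1}^{u_2}du\;u^{-j}e^{-\chi}\,\tilde V.$$
This is Eq. (3). Since $\tilde V(0)=1$ and $\tilde V$ grows at most linearly in $z$, we conclude that
$$\boxed{V_j(Q,z)=j\int_0^1dx\,x^{j-1}\,\mathcal G(x,z,Q)\quad\text{for all }j\ge1.}\tag{11}$$

For the hard wall we put $G_0=1$ in (7) and insert $\theta(z_0^2-x''v'')$ under the integral. Then $G_v=0$ wherever $xv\ge z_0^2$, and the energy identity holds with zero right-hand side. The calculation above gives Eq. (3) for $z<z_0$, together with $\tilde V'=0$ at the wall. Thus (9) and (11) hold with
$$M_n=\text{Prob}\,\big(x_kv_k<z_0^2\ \text{ for }k=1,\dots,n\big).\tag{12}$$

A finite measure on $[0,1]$ is determined by its moments, so $\mathcal G$ is unique. For the same reason, if $\int dz\,z|\phi|^2$ is finite, any parton density which reproduces (2) must satisfy
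$$\int_{\mathbf b}e^{i\mathbf Q\cdot\mathbf b}\,q_\phi(dx,d^2\mathbf b)=H_\phi(x,Q)\,dx,\qquad H_\phi=\int dz\,|\phi(z)|^2\,\mathcal G(x,z,Q).\tag{13}$$
This establishes result (1). The full tower of currents leaves no freedom to reparametrize $x$.

## Positivity of the Parton Density

In impact space $Q^2$ becomes $-\nabla_{\mathbf b}^2$, and the equation for $G$ is a wave equation in $3+1$ dimensions. Its light cone $\mathbf b^2=yv$ is precisely the surface $\zeta=z$. Wave equations do not preserve positivity in general. To find when this one does, we use Hadamard's method [18], with the first term of his expansion restarted at every intermediate point.

Let $Y=y-y'$ and $W=v-v'$. On the segment from $P'$ to $P$ write $x_\alpha=x'-\alpha Y$, $v_\alpha=v'+\alpha W$ and $u_\alpha=x_\alpha v_\alpha$, where $x'=1-y'$ and $0\le\alpha\le1$. Define
$$K(P',P)=w\,J_0\big(Q\sqrt{YW}\big),\qquad w=e^{-S},\qquad S=Y\int_0^1d\alpha\,\frac{\gamma(u_\alpha)}{x_\alpha}.\tag{14}$$
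Differentiating $S$ with respect to $v$, and then along the segment, gives
$$\partial_vS=YB,\qquad(Y\partial_y+W\partial_v)S=Ya,\qquad B=\int_0^1d\alpha\,\alpha\,\gamma'(u_\alpha).$$
Hence $\partial_vw=-YBw$ and $(\partial_y+a)w=WBw$.

The Bessel factor obeys $\partial_y\partial_vJ_0=-(Q^2/4)J_0$. The cross terms in $\mathcal LK$ combine into $wB(W\partial_v-Y\partial_y)J_0$, which vanishes. Therefore
$$\Big(\mathcal L+\frac{Q^2}{4}\Big)K=J_0\,\mathcal Lw=-r\,K,\qquad r=YWB^2+\partial_y(YB).$$
The function $r$ does not depend on $Q$. Using $\alpha Yv_\alpha=(x'/x_\alpha-1)u_\alpha$, we find
$$r(P',P)=YWB^2+\int_0^1d\alpha\,\alpha\Big[\gamma'(u_\alpha)-\Big(\frac{x'}{x_\alpha}-1\Big)u_\alpha\gamma''(u_\alpha)\Big].\tag{15}$$

Suppose now that, for some $\mu\ge0$,
$$\gamma'\ge0,\qquad u\gamma''\le\mu\gamma',\qquad x\ge\frac{\mu}{1+\mu}.\tag{16}$$
For any two ordered points in $[O,P]$ we have $x'/x_\alpha\le1/x$. The bracket in (15) is then nonnegative, and so $r\ge0$ throughout the rectangle.

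The functions $G$ and $K$ agree on the two initial edges. Applying (8) to their difference gives
$$G(P',P)=K(P',P)+\int_{[P',P]}dP''\,r(P',P'')\,K(P',P'')\,G(P'',P).$$
We iterate this equation from $P_0=O$, over points ordered in both coordinates:
$$\mathcal G=K(O,P)+\sum_{N\ge1}\int dP_1\cdots dP_N\,\Big[\prod_{k=1}^Nr(P_{k-1},P_k)\,K(P_{k-1},P_k)\Big]K(P_N,P).\tag{17}$$
By (4), both $\gamma'$ and $u\gamma''$ are $O(u^{\delta-1})$. Since $u_\alpha\ge x\alpha W$, we have $|r|\le CW^{\delta-1}$ on the fixed rectangle $[O,P]$. Also $|K|\le1$. The $N$-th term is thus bounded by $(Cyv^\delta/\delta)^N/N!$, uniformly in $Q$. The remainder of the iteration tends to zero by the same estimate.

Each factor $J_0(Q\sqrt{YW})$ is the Fourier transform of the uniform distribution on a circle of radius $\sqrt{YW}$. Equation (17) is therefore a sum over planar random flights with nonnegative weights. The length of a flight is at most
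$$\sum_k\sqrt{Y_kW_k}\le\sqrt{yv}.$$
For $N\ge1$ its end point has a density, as does any convolution of two circles of nonzero radius. The total weight is $\mathcal G(x,z,0)=1$.

Under the conditions (16) we have thus proved that $\mathcal G=\int d^2\mathbf b\,e^{i\mathbf Q\cdot\mathbf b}\rho(x,\mathbf b|z)$, with
$$\boxed{\rho(x,\mathbf b|z)=\frac{w(x,z)}{\pi}\,\delta\Big(\mathbf b^2-z^2\frac{1-x}{x}\Big)+\rho_c(x,\mathbf b|z),\qquad\rho_c\ge0.}\tag{18}$$
The function $\rho_c$ vanishes for $\zeta>z$ and has integral $1-w$. The weight of the wave front is
$$w(x,z)=\exp\Big[-(1-x)\int_0^1\frac{d\alpha}{x_\alpha}\,\gamma\Big(\frac{\alpha x_\alpha z^2}{x}\Big)\Big],\qquad x_\alpha=1-\alpha(1-x).\tag{19}$$

If $\gamma$ is nondecreasing and concave we may take $\mu=0$, and (18) holds for all $x$. This is result (2). For a power $p>2$ we may take $\mu=p/2-1$, and (18) holds for $x\ge1-2/p$.

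Equation (18) also bounds the error of the identification $z=\zeta$. For all $Q$,
$$\Big|\,\mathcal G-J_0\Big(Qz\sqrt{\frac{1-x}{x}}\Big)\Big|\le2\,[1-w(x,z)].$$

## Wavefunctions at the Amplitude Level

Let $\gamma$ be nondecreasing and concave. The two terms in (18) can be assigned to two Fock sectors. For a state with two spectators, let $d=|\mathbf d|$ with $\mathbf d=\mathbf b_{\perp1}-\mathbf b_{\perp2}$. We define
$$\psi_2=\sqrt{\frac{x(1-x)\,w(x,\zeta)}{2\pi\zeta}}\;\phi(\zeta),\qquad\psi_3=\sqrt{\frac{(1-x)\,\rho_c(x,\mathbf b|d)}{2\pi d}}\;\phi(d).\tag{20}$$
With $\lambda=x_1/(1-x)$, the two integration measures in (1) are
$$dx\,d^2\mathbf b_\perp=\frac{dx\,\zeta\,d\zeta\,d\varphi}{x(1-x)},\qquad dx_1dx_2\,d^2\mathbf b_{\perp1}d^2\mathbf b_{\perp2}=\frac{dx\,d\lambda\,d^2\mathbf b\,d^2\mathbf d}{1-x}.$$
The overlap of the $\psi_2$ components thus gives the first term of (18), and that of the $\psi_3$ components gives the second. By (11), for any two modes their sum is
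$$\int dx\,x^{j-1}\int dz\,\phi_f^*\phi_i\,\mathcal G=\frac1j\int dz\,\phi_f^*\phi_i\,V_j.$$

Taking $j=1$ and $Q=0$ shows that the linear map $\phi\mapsto(\psi_2,\psi_3)$ is an isometry. It carries the light-front Schrödinger operator, with its spectrum, to a subspace of Fock space. For $\chi=0$ we have $w=1$ and $\psi_3=0$, and (20) is the wavefunction of Ref. [6]. This proves result (3).

The density of the struck parton is unique, but the description of the spectators is not. Equation (20) matches the currents of one constituent. We treat a quark and an antiquark together after result (5) below.

For the soft wall, $\chi=\kappa^2z^2$, we have $a=\kappa^2v$. The equation for $G$ reduces to Kummer's equation in the variable $-\kappa^2yv$. With $\omega=Q^2/4\kappa^2$,
$$\mathcal G={}_1F_1\Big(\omega;1;-\kappa^2z^2\,\frac{1-x}{x}\Big),\qquad w=\exp\Big(-\kappa^2z^2\,\frac{1-x}{2x}\Big).\tag{21}$$

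The nodeless mode with orbital momentum $L$ has $|\phi|^2dz=\xi^Le^{-\xi}d\xi/L!$, where $\xi=\kappa^2z^2$. The Laplace transform of (21) and Pfaff's transformation give
$$H_\phi=x^\omega\,{}_2F_1(\omega,-L;1;1-x),\qquad F_j=\frac1j\prod_{k=0}^L\frac{j+k}{j+k+\omega}.$$
For $j=1$ this is the known product of vector-meson poles [7]. For $L=0$ we recover the distribution $x^\omega$ of the effective wavefunction [7, 9]. Its front component $\psi_2$ has probability $\int_0^1dx\,2x/(1+x)=2(1-\ln2)$.

The case $L=1$ gives an independent check of positivity. With $\tau=\ln(1/x)$, the Fourier transform of $H_\phi=x^\omega[1-\omega(1-x)]$ is
$$\frac{\kappa^2}{\pi\tau}\,e^{-\kappa^2\mathbf b^2/\tau}\Big[1-\frac{1-x}{\tau}+\frac{(1-x)\kappa^2\mathbf b^2}{\tau^2}\Big],$$
which is nonnegative because $\tau\ge1-x$.

## Effects of a Steep Wall

Positivity is a real restriction on the background. Suppose that a parton interpretation exists, and let $\phi$ be supported in $[z-\epsilon,z]$. By (13), for almost every $x$ the distribution of $\mathbf b$ has the Fourier transform $H_\phi$, which is entire in $Q$. Its moments follow from (9):
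$$\langle\mathbf b^{2n}\rangle=\int dz'\,|\phi(z')|^2\Big(z'^2\,\frac{1-x}{x}\Big)^nM_n(x,z').$$
Since $M_n\le1$ for all $n$, the distribution is supported in $\mathbf b^2\le z^2(1-x)/x$. Hence $\langle\mathbf b^{2n+2}\rangle$ is at most $z^2(1-x)/x$ times $\langle\mathbf b^{2n}\rangle$. Letting $\epsilon\to0$ and using the continuity of $M_n$, we obtain the necessary condition
$$M_{n+1}(x,z)\le M_n(x,z)\quad\text{for all }n,\ x,\ z.\tag{22}$$

Consider first the hard wall, and fix any $z<z_0$. On the diagonal from $O$ to $P$ the largest value of $u_\alpha$ is $v\max_\alpha\alpha(1-\alpha y)$, which is strictly smaller than $v$. For $x$ slightly below $z^2/z_0^2$ we therefore have
$$\max_\alpha u_\alpha<z_0^2<v.$$
The second inequality gives $M_1<1$ in (12). As $n\to\infty$, the ordered points $(x_k,v_k)$ approach the diagonal uniformly, in probability. The first inequality then gives $M_n\to1$. This contradicts (22).

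Next let $\chi(u)=cu^s[1+o(1)]$ as $u\to0$, with $c>0$ and $s=p/2$. At fixed $n$ and $x$, Eq. (9) gives
$$M_n=1-cv^s\sigma_n(x)+o(v^s),\qquad\sigma_n(x)=\sum_{k=1}^n\big\langle x_k^s-x_{k+1}^s\big\rangle\big\langle(v_k/v)^s\big\rangle.$$
The function $\sigma_n$ is continuous at $x=0$. There the ordered variables have beta distributions, and with $C_n=n!/\Gamma(n+s+1)$ we have
$$\big\langle(v_k/v)^s\big\rangle=C_n\frac{\Gamma(k+s)}{(k-1)!},\qquad\big\langle x_k^s-x_{k+1}^s\big\rangle=s\,C_n\frac{\Gamma(n-k+s)}{(n-k)!}.$$
Vandermonde's identity performs the sum:
$$\sigma_n(0)=\frac{\Gamma(s+1)^2}{\Gamma(2s+1)}\;\frac{n\;n!\;\Gamma(n+2s)}{\Gamma(n+s+1)^2}.$$
Consequently
$$\frac{\sigma_{n+1}(0)}{\sigma_n(0)}=\frac{(n+1)^2(n+2s)}{n(n+s+1)^2}=1-\frac{s\,[n(s-2)-2]}{n(n+s+1)^2}.$$
For $s>2$ choose $n>2/(s-2)$, so that this ratio is less than one. Choose next $x>0$ small enough that $\sigma_{n+1}(x)<\sigma_n(x)$, and then $v$ small. We obtain $M_{n+1}>M_n$, again contradicting (22).

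This proves result (4). In both cases some superposition of radial modes has no positive parton density, however many Fock states are allowed.

## Longitudinal Momentum Distributions

We now allow general constants $c_j$ in (2), with $c_1=1$, and take $\gamma$ nondecreasing and concave. Suppose first that
$$j\,c_j=\int_{[0,1]}\lambda^{j-1}\,\nu(d\lambda)\tag{23}$$
for a probability measure $\nu$. Draw $(x,\mathbf b)$ from (18), and replace $x$ by $\lambda x$, with $\lambda$ drawn independently from $\nu$. The resulting positive kernel $\rho_\nu$ has the moments $c_jV_j$, so a parton interpretation exists.

Conversely, suppose that one exists. Take $\phi$ supported in $[\epsilon,\epsilon+\epsilon^2]$ and put $\mathbf b=\epsilon\boldsymbol\beta$. As $\epsilon\to0$ we have $M_n\to1$ at fixed $x$. By (11) and dominated convergence, $V_j(Q/\epsilon,z)$ tends to the free expression (5) at $z=1$. By Lévy's continuity theorem [19], the distribution of $\boldsymbol\beta$, weighted by $x^{j-1}$, converges to
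$$\frac{j\,c_j}{\pi(1+\boldsymbol\beta^2)^{j+1}}.$$

For each $\epsilon$, the weights of the disk $|\boldsymbol\beta|<R$ form a moment sequence on $[0,1]$. By Hausdorff's theorem [19], such sequences are characterized by nonnegative alternating differences, so this property survives limits. Hence $c_j[1-(1+R^2)^{-j}]/R^2$ is a moment sequence, and so is its limit $jc_j$ as $R\to0$. Condition (23) is therefore necessary as well.

The momentum distribution implied by (23) is $q(x)=\int_x^1\nu(d\lambda)/\lambda$ for $x>0$. These are exactly the nonincreasing distributions, as in Khinchine's representation [19]. This proves result (5). In particular $\langle x\rangle\le1/2$, with equality only for the flat distribution of Ref. [6].

A falling distribution also leaves room to match a quark and an antiquark simultaneously. Let $q$ be a nonincreasing probability density, continuously differentiable on $(0,1]$, with $q(1)=0$. Then $\nu=-\lambda q'(\lambda)\,d\lambda$, and $\rho_\nu$ is an ordinary density in $(x,\mathbf b)$.

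The quantile function of $q$ obeys $X(\eta)<\eta$ for $0<\eta<1$. By continuity, we can divide $(0,1)$ into countably many intervals within each of which $X(\eta)+X(1-\eta')<1$. Pick an interval with probability equal to its length, and pick $\eta,\eta'$ independently and uniformly in it. The fractions $x_q=X(\eta)$ and $x_{\bar q}=X(1-\eta')$ then have a joint density $C$, supported in $x_q+x_{\bar q}<1$, with both marginals equal to $q$.

We give the remaining momentum to two neutral partons at separation $d$, whose common position is fixed by the center of momentum. With the flat measure in $x_q,\mathbf b_q,x_{\bar q},\mathbf b_{\bar q}$ and $d$, the wavefunction
$$\psi=\phi(d)\left[C(x_q,x_{\bar q})\,\frac{\rho_\nu(x_q,\mathbf b_q|d)}{q(x_q)}\,\frac{\rho_\nu(x_{\bar q},\mathbf b_{\bar q}|d)}{q(x_{\bar q})}\right]^{1/2}$$
has the one-body kernel $\rho_\nu$ for both constituents. It reproduces (2) for each of them, and in particular the full charge form factor of the $\pi^+$ with the confined current. The contribution of the neutral partons to the total gravitational form factor is not matched by this construction.

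## Conclusions

We have extended light-front holography from two unconfined currents to the whole confined twist-two tower, for a general nondecreasing dilaton. The mapping is the Riemann function of a wave operator, and it is fixed uniquely by the currents. When $z\,d\chi/dz$ is nondecreasing and concave in $z^2$, it is a probability density and lifts to an isometry into Fock space. The familiar relation $z=\zeta$ describes its wave front, and confinement of the current moves a calculable part of the probability to $\zeta<z$.

The existence of wavefunctions also constrains the gravity side. With the flat momentum distribution, the powers $0<p\le2$ are allowed, while the powers $p>4$ and the hard wall are excluded. We have not settled the powers $2<p\le4$ in the region $x<1-2/p$. Nonzero skewness, anomalous dimensions and deformations of the metric remain to be included.
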